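\documentclass[journal,twocolumn]{IEEEtran}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\markov}{\leftrightarrow}
\newcommand{\Imin}{I_{\min}}
\allowdisplaybreaks[2]

\begin{document}

\title{A Short Proof of the Capacity Theorem for Broadcast Channels with Confidential Messages and Limited Encoder Randomness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Watanabe and Oohama determined how the rates of common, private, and confidential messages over a broadcast channel trade off against the rate of randomness available to the encoder. This paper gives a short self-contained proof of their theorem, including strong security and the bounds on the ranges of the auxiliary random variables. In the direct part, one estimate on the equivocation of a random codebook yields both reliability and security. For the converse, the region is rewritten with two slack variables, and these are identified with the two gaps that arise in single-letterization. The same two variables account for the rate splitting and for the reduction of the ranges.
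\end{abstract}

\section{Introduction}

In Wyner's wire-tap channel \cite{wyner}, a sender (Alice) communicates with a legitimate receiver (Bob) while an eavesdropper (Eve) observes another noisy version of the input. Csisz\'ar and K\"orner \cite{ck78} treated arbitrary pairs of channels and added a message intended for both receivers. Their model is known as the broadcast channel with confidential messages. Codes for these models hide the confidential message behind random choices made by Alice, and the classical theorems put no price on those choices.

Watanabe and Oohama \cite{wo} limited the rate of Alice's randomness. They also included a private message, which Bob must decode but which need not be hidden, and they found all achievable quadruples of rates. Deterministic encoders had been treated in \cite{ow}, and Bloch and Kliewer \cite{bk} studied limited randomness against a less capable eavesdropper. Our purpose is to prove the theorem of \cite{wo} more simply.

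The proof in \cite{wo} has many separate components. Reliability is shown by three threshold tests and union bounds. Security comes from a two-layer channel resolvability lemma, which is built on an exponential bound of Hayashi \cite{hayashi}. A rate transfer with three parameters and three cases completes the direct part. The converse derives seven multi-letter inequalities and single-letterizes each in turn, and the range bounds are referred to \cite{ckbook}. Chou and Bloch \cite{cb} later gave two other approaches to the direct part: a sketch by random binning, and a polar construction with chaining and a small shared seed.

Two observations remove most of this work. The first is that the direct part needs only one fact about random codes. If a codebook has $2^m$ words and the channel has mutual information $I$ per letter, then the equivocation of the index is at most $\max[m-nI,0]+o(1)$, unless $m$ is very close to $nI$. Below $nI$ this gives reliability. Above $nI$ it gives strong security by the chain rule, since the error term is $o(1)$ and not merely $o(n)$. Each use involves just one layer of the code.

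The second observation is that the five inequalities defining the region are equivalent to four simpler ones with two nonnegative slack variables. In the direct part, the slack variables count bits that are relabeled. In the converse, they are exactly the differences between multi-letter and single-letter conditional entropies, so one identity replaces the seven single-letterizations. They also absorb the changes caused by shrinking the auxiliary alphabets.

The ingredients have the following sources. We keep the code, the idea of transferring rates, and the converse auxiliary variables of \cite{wo}; the code goes back to Chia and El Gamal \cite{ce}, and the auxiliary variables to \cite{ck78}. Our chain-rule computation of the leakage is the one used in \cite{ce} for weak security, where the equivocation is estimated with an error linear in $n$ \cite[Lemma 1]{ce}. A coding theorem for the equivocation at all rates, and the passage from equivocation to error probability, are found in Feder and Merhav \cite{fm}. The Jensen step in our estimate is the one Hou and Kramer \cite{hk} use for resolvability; related steps appear in \cite{hayashi} and, for decoding, in \cite{yag}. The identity in the converse is the Csisz\'ar--K\"orner sum identity in Kramer's telescoping form \cite{kramer}, which was applied to the wire-tap channel in \cite{hk2}. What we add is the reduction of the whole theorem to these two tools by means of the slack variables. Apart from elementary properties of entropy, we quote only the inequalities of Jensen, Fano, and Hoeffding.

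Section \ref{sec:main} describes the model, the theorem, and the slack form of the region. Section \ref{sec:equiv} proves the equivocation estimate. Section \ref{sec:proof} proves the direct and converse parts, and Section \ref{sec:concl} concludes. Two elementary lemmas about the region are proved in the Appendix.

\section{Problem Formulation and Main Results}
\label{sec:main}

\subsection{Problem Formulation}

All alphabets are finite, logarithms are to the base $2$, and $[x]^+=\max[x,0]$. Alice is connected to Bob and Eve by memoryless channels $P_{Y|X}$ and $P_{Z|X}$. Only these marginals matter below, so we take $P_{YZ|X}=P_{Y|X}P_{Z|X}$.

For block length $n$, the common message $K$, the private message $L$, the confidential message $S$, and the dummy randomness $A$ are independent and uniform on sets ${\cal K}_n$, ${\cal L}_n$, ${\cal S}_n$, and ${\cal A}_n$. A code consists of three deterministic maps: an encoder $X^n=f_n(K,L,S,A)$, Bob's decoder $g_n$, and Eve's decoder $\phi_n$.

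\begin{definition}
A quadruple $(R_d,R_0,R_1,R_s)$ of nonnegative numbers is {\em achievable} if some sequence of codes satisfies
\begin{align*}
\Pr\{g_n(Y^n)\neq(K,L,S)\}&\to 0,\\
\Pr\{\phi_n(Z^n)\neq K\}&\to 0,\\
I(S;Z^n)&\to 0
\end{align*}
as $n\to\infty$, together with
\begin{align*}
\log|{\cal A}_n|&\le nR_d+o(n), & \log|{\cal K}_n|&\ge nR_0-o(n),\\
\log|{\cal L}_n|&= nR_1+o(n), & \log|{\cal S}_n|&\ge nR_s-o(n).
\end{align*}
We write ${\cal R}$ for the set of achievable quadruples.
\end{definition}

As in \cite{wo}, the private rate is prescribed exactly. This matters because the private message helps to hide the confidential one.

\subsection{Statements of Results}

By a {\em chain} we mean random variables $U\markov V\markov X\markov(Y,Z)$ whose last link is the given channel. Put
\[
\Imin(U)=\min[I(U;Y),I(U;Z)].
\]
Every chain satisfies
\begin{equation}
I(X;Z|U)=I(V;Z|U)+I(X;Z|V). \label{eq:split}
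\end{equation}

\begin{theorem}[Watanabe and Oohama \cite{wo}]
\label{thm:main}
Let ${\cal R}^*$ be the set of nonnegative quadruples such that, for some chain,
\begin{align}
R_0&\le \Imin(U), \label{eq:r1}\\
R_0+R_1+R_s&\le I(V;Y|U)+\Imin(U), \label{eq:r2}\\
R_s&\le I(V;Y|U)-I(V;Z|U), \label{eq:r3}\\
R_1+R_d&\ge I(X;Z|U), \label{eq:r4}\\
R_d&\ge I(X;Z|V). \label{eq:r5}
\end{align}
Then ${\cal R}={\cal R}^*$, and this set is closed and convex. It suffices to use chains with $V=(U,V')$, $|{\cal U}|\le|{\cal X}|+3$, and $|{\cal V}'|\le|{\cal X}|+1$.
\end{theorem}
\begin{IEEEproof}
The equality is proved in Section \ref{sec:proof}. The other assertions follow from Lemma \ref{lem:range} below.
\end{IEEEproof}

We always work with the following form of the conditions.

\begin{lemma}
\label{lem:slack}
Fix a chain. Real numbers $(R_d,R_0,R_1,R_s)$ satisfy Eqs.~\eqref{eq:r1}--\eqref{eq:r5} if and only if, for some $\alpha,\beta\ge0$,
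\begin{align}
R_0&\le \Imin(U)-\alpha, \label{eq:s1}\\
R_1+R_s&\le I(V;Y|U)+\alpha-\beta, \label{eq:s2}\\
R_1&\ge I(V;Z|U)+\alpha-\beta, \label{eq:s3}\\
R_d&\ge I(X;Z|V)+\beta. \label{eq:s4}
\end{align}
\end{lemma}
\begin{IEEEproof}
The verification is in Appendix \ref{app:slack}.
\end{IEEEproof}

\begin{remark}
\label{rem:shift}
Let $O$ stand for either output, $Y$ or $Z$. Then $I(U;O)=H(O)-H(O|U)$, $I(V;O|U)=H(O|U)-H(O|V)$, and $I(X;Z|V)=H(Z|V)-H(Z|X)$. Hence the right sides of Eqs.~\eqref{eq:s1}--\eqref{eq:s4} depend only on $P_X$ and on the four numbers
\[
H(O|U)+\alpha,\qquad H(O|V)+\beta\qquad(O=Y,Z).
\]
\end{remark}

\begin{lemma}
\label{lem:range}
Let ${\cal Q}\subset\mathbb{R}^4$ be the set of quadruples, of any sign, that satisfy Eqs.~\eqref{eq:r1}--\eqref{eq:r5} for some chain. The restrictions on $U$ and $V$ in Theorem \ref{thm:main} do not change ${\cal Q}$, and ${\cal Q}$ is closed and convex.
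\end{lemma}
\begin{IEEEproof}
The argument is in Appendix \ref{app:range}.
\end{IEEEproof}

\section{Equivocation of a Random Codebook}
\label{sec:equiv}

In this section $U\markov V\markov Y$ is an arbitrary Markov triple, unrelated to the given channel. Draw a parent word $U^n$ from $P_U^n$. Given $U^n$, draw $2^m$ codewords $V^n(j)$ independently from $P_{V|U}^n(\cdot|U^n)$. Let ${\cal B}$ consist of the parent and the codewords. Choose an index $J$ uniformly and independently of ${\cal B}$, and let $Y^n$ be the output of $P_{Y|V}^n$ for the input $V^n(J)$.

\begin{lemma}
\label{lem:equiv}
There is a sequence $\eta_n\to0$, depending only on $P_{UVY}$, such that
\[
H(J|Y^n,{\cal B})\le[m-nI(V;Y|U)]^+ +\eta_n
\]
whenever $m=0$ or $|m-nI(V;Y|U)|\ge n^{2/3}$.
\end{lemma}
\begin{IEEEproof}
The case $m=0$ is trivial. Put
\[
w_j=P_{Y|V}^n(Y^n|V^n(j)),\qquad \bar w=P_{Y|U}^n(Y^n|U^n).
\]
By Bayes' rule, the true index has posterior probability $w_J/\sum_j w_j$. Given $(J,U^n,V^n(J),Y^n)$, each unsent codeword still has law $P_{V|U}^n(\cdot|U^n)$, so each $w_j$ with $j\ne J$ has conditional mean $\bar w$. Jensen's inequality gives
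\begin{equation}
H(J|Y^n,{\cal B})=\mathbb{E}\log\frac{\sum_j w_j}{w_J}
\le\mathbb{E}\log\Bigl(1+\frac{2^m\bar w}{w_J}\Bigr). \label{eq:jensen}
\end{equation}

The triple $(U^n,V^n(J),Y^n)$ has law $P_{UVY}^n$. Hence $\log(w_J/\bar w)=nI(V;Y|U)+G$, where $G$ is a sum of $n$ i.i.d.\ zero-mean terms, each bounded in absolute value by a constant $c>0$. With $r=m-nI(V;Y|U)$, the right side of Eq.~\eqref{eq:jensen} equals
\[
\mathbb{E}\log(1+2^{r-G})=r+\mathbb{E}\log(1+2^{G-r}),
\]
because $\mathbb{E}G=0$. Use the left expression if $r\le-n^{2/3}$ and the right one if $r\ge n^{2/3}$. This proves the bound with
\[
\eta_n=\mathbb{E}\log\bigl(1+2^{|G|-n^{2/3}}\bigr).
\]
Hoeffding's inequality \cite{hoeffding} states that $\Pr\{|G|\ge t\}\le2e^{-t^2/(2nc^2)}$ for such a sum. Taking $t=n^{2/3}/2$ and using $|G|\le cn$, we get
\[
\eta_n\le\log\bigl(1+2^{-n^{2/3}/2}\bigr)+2(1+cn)e^{-n^{1/3}/(8c^2)},
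\]
which tends to $0$.
\end{IEEEproof}

\section{Proofs of Main Results}
\label{sec:proof}

\subsection{Proof of Direct Part of Theorem \ref{thm:main}}

Codes have to be constructed only for the case of zero slack.

\begin{lemma}
\label{lem:basic}
Suppose that a nonnegative quadruple satisfies Eqs.~\eqref{eq:s1}--\eqref{eq:s4} for some chain with $\alpha=\beta=0$. Then it is achieved by codes in which $A,K,L,S$ are bit strings whose lengths are $nR_d,nR_0,nR_1,nR_s$ up to $o(n)$.
\end{lemma}

Indeed, let $(R_d,R_0,R_1,R_s)\in{\cal R}^*$ and take $\alpha,\beta$ from Lemma \ref{lem:slack}. The quadruple
\[
(R_d-\beta,\ R_0+\alpha,\ R_1-\alpha+\beta,\ R_s)
\]
satisfies the conditions with zero slack, and it is nonnegative by Eqs.~\eqref{eq:s3} and \eqref{eq:s4}. Take the codes that Lemma \ref{lem:basic} provides for it. Relabel $n\alpha+o(n)$ common bits as private, which makes $n(R_1+\beta)+o(n)$ private bits. Then relabel $n\beta+o(n)$ of these as dummy. Each receiver now needs only a part of what it already decodes, and the law of $(S,Z^n)$ is unchanged. Thus $(R_d,R_0,R_1,R_s)\in{\cal R}$.

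\begin{IEEEproof}[Proof of Lemma \ref{lem:basic}]
Let $\gamma=n^{2/3}$, and define the lengths of the four strings by
\begin{align*}
m_A&=\lceil nR_d+\gamma\rceil,\\
m_K&=[\lfloor nR_0-\gamma\rfloor]^+,\\
m_{LS}&=[\lfloor n(R_1+R_s)-\gamma\rfloor]^+,\\
m_L&=\min[m_{LS},\lceil nR_1+\gamma\rceil],\\
m_S&=m_{LS}-m_L.
\end{align*}
These have the required rates. Generate a codebook ${\cal C}$ in three layers, the words of each layer being independent given the earlier layers:
\begin{gather*}
u_k\sim P_U^n,\qquad v_{k\ell s}\sim P_{V|U}^n(\cdot|u_k),\\
x_{k\ell sa}\sim P_{X|V}^n(\cdot|v_{k\ell s}).
\end{gather*}
Alice sends $x_{KLSA}$. Averaged over ${\cal C}$, the three selected words and the two outputs have law $P_{UVXYZ}^n$.

We apply Lemma \ref{lem:equiv} once for each row of the following table.
\[
\begin{array}{c|c|c|c}
\text{row}&\text{index }J&\text{fixed indices}&\text{Markov triple}\\ \hline
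1&K&\text{none}&(\text{constant},U,Y)\\
2&K&\text{none}&(\text{constant},U,Z)\\
3&(L,S)&K&(U,V,Y)\\
4&L&K,S&(U,V,Z)\\
5&A&K,L,S&(V,X,Z)
\end{array}
\]
In each row, condition on the values of the fixed indices. The words among which $J$ selects, together with their parent, then form a codebook ${\cal B}$ as in Section \ref{sec:equiv}. Averaging over the later layers and the remaining indices makes the channel from the selected word to the output the memoryless channel of the triple. Conditioning on all of ${\cal C}$ instead of ${\cal B}$ can only lower the equivocation.

\emph{Reliability.} By Eqs.~\eqref{eq:s1} and \eqref{eq:s2}, the length of $J$ in rows 1--3 is either zero or at least $\gamma$ below $n$ times the mutual information of that row. Hence $H(K|Z^n,{\cal C})\to0$ and
\begin{align*}
&H(K,L,S|Y^n,{\cal C})\\
&\quad=H(K|Y^n,{\cal C})+H(L,S|K,Y^n,{\cal C})\to0.
\end{align*}

\emph{Security.} If $m_S=0$, then $I(S;Z^n|{\cal C})=0$. Otherwise $m_L\ge nR_1+\gamma$. By Eqs.~\eqref{eq:s3} and \eqref{eq:s4}, the length of $J$ in rows 4 and 5 is then at least $\gamma$ above $n$ times the mutual information of that row. Subtracting the equivocations from $m_L$ and $m_A$ gives
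\begin{align*}
I(L;Z^n|K,S,{\cal C})&\ge nI(V;Z|U)-o(1),\\
I(A;Z^n|K,L,S,{\cal C})&\ge nI(X;Z|V)-o(1).
\end{align*}
We also have
\begin{align*}
I(L,S,A;Z^n|K,{\cal C})&\le H(Z^n|u_K)-H(Z^n|x_{KLSA})\\
&=nI(X;Z|U).
\end{align*}
Since $S$ is independent of $(K,{\cal C})$, the chain rule and Eq.~\eqref{eq:split} yield
\begin{align*}
I(S;Z^n|{\cal C})&\le I(S;Z^n|K,{\cal C})\\
&=I(L,S,A;Z^n|K,{\cal C})-I(L;Z^n|K,S,{\cal C})\\
&\qquad-I(A;Z^n|K,L,S,{\cal C})\\
&\le o(1).
\end{align*}

\emph{Choice of a code.} For each $n$, fix a codebook for which
\[
H(K,L,S|Y^n)+H(K|Z^n)+I(S;Z^n)
\]
is at most its average over ${\cal C}$. All three terms then tend to $0$. Let both receivers use maximum a posteriori decoding. For a message $M$ and an observation $O^n$, the error probability of this rule is at most
\[
\mathbb{E}[1-P(M|O^n)]\le\mathbb{E}[-\log P(M|O^n)]=H(M|O^n).
\]
So both error probabilities tend to $0$.
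\end{IEEEproof}

\subsection{Proof of Converse Part of Theorem \ref{thm:main}}

Consider codes achieving $(R_d,R_0,R_1,R_s)$. For each $n$, let $T$ be uniform on $\{1,\ldots,n\}$ and independent of everything else, and put
\begin{gather*}
W_t=(Y^{t-1},Z_{t+1}^n),\qquad (X,Y,Z)=(X_T,Y_T,Z_T),\\
U=(K,W_T,T),\qquad V=(K,L,S,W_T,T).
\end{gather*}
This is a chain, because $V$ determines $U$ and the channel is memoryless. The next lemma supplies the slack variables.

\begin{lemma}
\label{lem:gap}
For each $n$ there are $\alpha,\beta\ge0$ such that, for both $O=Y$ and $O=Z$,
\begin{align*}
H(O^n|K)&=n[H(O|U)+\alpha],\\
H(O^n|K,L,S)&=n[H(O|V)+\beta].
\end{align*}
\end{lemma}
\begin{IEEEproof}
Let $M$ be $K$ or $(K,L,S)$. Changing $Z^n$ into $Y^n$ one letter at a time gives
\begin{align*}
&H(Y^n|M)-H(Z^n|M)\\
&\quad=\sum_{t=1}^n[H(Y^t,Z_{t+1}^n|M)-H(Y^{t-1},Z_t^n|M)]\\
&\quad=\sum_{t=1}^n[H(Y_t|M,W_t)-H(Z_t|M,W_t)].
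\end{align*}
So the gap $H(O^n|M)-\sum_tH(O_t|M,W_t)$ is the same for both outputs. It is nonnegative, since $H(Y^n|M)=\sum_tH(Y_t|M,Y^{t-1})$ and $W_t$ contains $Y^{t-1}$. Call it $n\alpha$ for $M=K$ and $n\beta$ for $M=(K,L,S)$.
\end{IEEEproof}

Let $N=|{\cal K}_n||{\cal L}_n||{\cal S}_n|$. Fano's inequality gives $(1-o(1))\log N\le n\log|{\cal Y}|+1$, so $\log N=O(n)$. By Fano's inequality again, $H(K,L,S|Y^n)$ and $H(K|Z^n)$ are $o(n)$. Consequently
\[
I(S;Z^n|K)\le I(S;Z^n)+H(K|Z^n)=o(n).
\]
We also have $H(O^n)\le nH(O)$ and, as the encoder is deterministic, $H(Z^n|K,L,S,A)=nH(Z|X)$.

Write $\lesssim$ and $\gtrsim$ for inequalities that hold up to $o(n)$. These facts and Lemma \ref{lem:gap} give
\begin{align*}
nR_0&\lesssim H(K)\lesssim I(K;O^n)\\
&\le n[I(U;O)-\alpha]\qquad(O=Y,Z),\\
n(R_1+R_s)&\lesssim H(L,S)\lesssim I(L,S;Y^n|K)\\
&=n[I(V;Y|U)+\alpha-\beta],\\
nR_1&\gtrsim H(L)\ge I(L;Z^n|K,S)\\
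&\gtrsim I(L,S;Z^n|K)\\
&=n[I(V;Z|U)+\alpha-\beta],\\
nR_d&\gtrsim H(A)\ge I(A;Z^n|K,L,S)\\
&=n[I(X;Z|V)+\beta].
\end{align*}
These are Eqs.~\eqref{eq:s1}--\eqref{eq:s4} with vanishing errors. By Lemma \ref{lem:slack}, there is $\varepsilon_n\to0$ such that
\[
(R_d+\varepsilon_n,\ R_0-\varepsilon_n,\ R_1+\varepsilon_n,\ R_s-2\varepsilon_n)\in{\cal Q}.
\]
The set ${\cal Q}$ is closed by Lemma \ref{lem:range}, and the limit is nonnegative. Hence $(R_d,R_0,R_1,R_s)\in{\cal R}^*$. \hfill\IEEEQED

\section{Conclusion}
\label{sec:concl}

We have derived the theorem of Watanabe and Oohama from one equivocation estimate and one telescoping identity. The two halves of the proof meet in Eqs.~\eqref{eq:s1}--\eqref{eq:s4}, where the gaps of the converse play the same role as the relabeled bits of the direct part. The converse used only $I(S;Z^n)=o(n)$, so it also recovers the observation in \cite{wo} that weak and strong security lead to the same region.

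\appendix

\subsection{Proof of Lemma \ref{lem:slack}}
\label{app:slack}

Assume Eqs.~\eqref{eq:s1}--\eqref{eq:s4}. Then Eqs.~\eqref{eq:r1}--\eqref{eq:r5} follow, in order, from
\[
\eqref{eq:s1},\quad \eqref{eq:s1}+\eqref{eq:s2},\quad \eqref{eq:s2}-\eqref{eq:s3},\quad \eqref{eq:s3}+\eqref{eq:s4},\quad \eqref{eq:s4},
\]
by $\alpha,\beta\ge0$ and Eq.~\eqref{eq:split}.

Conversely, assume Eqs.~\eqref{eq:r1}--\eqref{eq:r5} and put
\begin{gather*}
a=R_1+R_s-I(V;Y|U),\qquad b=R_1-I(V;Z|U),\\
\alpha=[a]^+,\qquad\beta=[-b]^+.
\end{gather*}
Eq.~\eqref{eq:r3} says that $a\le b$, and $\alpha-\beta$ is the point of $[a,b]$ nearest to $0$. This gives Eqs.~\eqref{eq:s2} and \eqref{eq:s3}. Eq.~\eqref{eq:s1} combines Eqs.~\eqref{eq:r1} and \eqref{eq:r2}. Eq.~\eqref{eq:s4} combines Eqs.~\eqref{eq:r4} and \eqref{eq:r5}, again by Eq.~\eqref{eq:split}. \hfill\IEEEQED

\subsection{Proof of Lemma \ref{lem:range}}
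\label{app:range}

We use a standard fact of linear programming. On a nonempty bounded set $\{p\ge0:Bp=b\}$ given by $k$ equations, a linear function has a minimizer with at most $k$ nonzero entries. To see this, take a minimizer $p$ of smallest support. If the support has more than $k$ elements, it carries some $q\ne0$ with $Bq=0$. Both $p\pm\varepsilon q$ are feasible for small $\varepsilon$, so the function is constant along $q$. Moving along this line until an entry vanishes gives a contradiction.

\emph{Ranges.} Take a point of ${\cal Q}$, a chain for it, and $\alpha,\beta$ from Lemma \ref{lem:slack}. Replace $V$ by $(U,V)$, which changes none of the bounds.

First keep $P_{VX|U}$ fixed and vary $P_U$. Minimize $H(Z|U)$ while preserving
\[
P_X,\quad H(Y|V),\quad H(Z|V),\quad H(Y|U)-H(Z|U).
\]
All these quantities are linear in $P_U$, since $V$ determines $U$. There are $|{\cal X}|+3$ equations, and those for $P_X$ force the total mass to be one. So at most $|{\cal X}|+3$ values of $U$ are needed.

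Next, for each remaining $u$, keep $P_{X|V}$ fixed and vary $P_{V|U}(\cdot|u)$ within its support. Minimize $H(Z|V,U=u)$ while preserving
\[
P_{X|U}(\cdot|u),\quad H(Y|V,U=u)-H(Z|V,U=u).
\]
These are $|{\cal X}|+1$ linear equations, so at most $|{\cal X}|+1$ values of $V$ remain for each $u$. Numbering them by $V'$ gives $V=(U,V')$. This step leaves $P_{UX}$ unchanged.

Altogether $P_X$ is preserved, both $H(Y|U)$ and $H(Z|U)$ drop by the same $\alpha'\ge0$, and both $H(Y|V)$ and $H(Z|V)$ drop by the same $\beta'\ge0$. By Remark \ref{rem:shift}, the given point satisfies Eqs.~\eqref{eq:s1}--\eqref{eq:s4} for the new chain with slack variables $\alpha+\alpha'$ and $\beta+\beta'$.

\emph{Closedness.} The laws $P_{UV'X}$ on the bounded alphabets form a compact set, on which the right sides of Eqs.~\eqref{eq:r1}--\eqref{eq:r5} are continuous. Given a convergent sequence in ${\cal Q}$, any limit point of the corresponding laws therefore serves for its limit.

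\emph{Convexity.} Given two chains, select one by a biased coin and append the outcome to both $U$ and $V$. Each conditional mutual information in Eqs.~\eqref{eq:r1}--\eqref{eq:r5} becomes the weighted average of its two values, and $\Imin(U)$ is at least the weighted average of its two values. \hfill\IEEEQED

\begin{thebibliography}{99}

\bibitem{wyner}
A.~D. Wyner, ``The wire-tap channel,'' \emph{Bell Syst. Tech. J.}, vol.~54, no.~8, pp.~1355--1387, 1975.

\bibitem{ck78}
I.~Csisz\'ar and J.~K\"orner, ``Broadcast channels with confidential messages,'' \emph{IEEE Trans. Inf. Theory}, vol.~24, no.~3, pp.~339--348, 1978.

\bibitem{wo}
S.~Watanabe and Y.~Oohama, ``Broadcast channels with confidential messages by randomness constrained stochastic encoder,'' arXiv:1201.6468, 2012.

\bibitem{ow}
Y.~Oohama and S.~Watanabe, ``Capacity results for relay channels with confidential messages,'' arXiv:1009.5829, 2010.

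\bibitem{bk}
M.~R. Bloch and J.~Kliewer, ``On secure communication with constrained randomization,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2012, pp.~1172--1176; arXiv:1202.5529.

\bibitem{hayashi}
M.~Hayashi, ``Exponential decreasing rate of leaked information in universal random privacy amplification,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, no.~6, pp.~3989--4001, 2011.

\bibitem{ckbook}
I.~Csisz\'ar and J.~K\"orner, \emph{Information Theory: Coding Theorems for Discrete Memoryless Systems}, 2nd~ed. Cambridge University Press, 2011.

\bibitem{cb}
R.~A. Chou and M.~R. Bloch, ``Polar coding for the broadcast channel with confidential messages: A random binning analogy,'' arXiv:1411.0281, 2014.

\bibitem{ce}
Y.-K. Chia and A.~El~Gamal, ``3-receiver broadcast channels with common and confidential messages,'' arXiv:0910.1407, 2009.

\bibitem{fm}
M.~Feder and N.~Merhav, ``Relations between entropy and error probability,'' \emph{IEEE Trans. Inf. Theory}, vol.~40, no.~1, pp.~259--266, 1994.

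\bibitem{hk}
J.~Hou and G.~Kramer, ``Informational divergence approximations to product distributions,'' arXiv:1302.0215, 2013.

\bibitem{yag}
M.~H. Yassaee, M.~R. Aref, and A.~Gohari, ``A technique for deriving one-shot achievability results in network information theory,'' arXiv:1303.0696, 2013.

\bibitem{kramer}
G.~Kramer, ``Teaching IT: An identity for the Gelfand--Pinsker converse,'' \emph{IEEE Inf. Theory Soc. Newsletter}, vol.~61, no.~4, pp.~4--6, 2011.

\bibitem{hk2}
J.~Hou and G.~Kramer, ``Effective secrecy: Reliability, confusion and stealth,'' arXiv:1311.1411, 2013.

\bibitem{hoeffding}
W.~Hoeffding, ``Probability inequalities for sums of bounded random variables,'' \emph{J. Amer. Statist. Assoc.}, vol.~58, no.~301, pp.~13--30, 1963.

\end{thebibliography}

\end{document}
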